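\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert_{\frac12}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Dimension of Slits Generated by the Loewner Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Lind showed that the Loewner equation generates a slit when the driving term is H\"older continuous with exponent $\frac12$ and norm $\sigma<4$. We prove that Beffara's formula $1+\kappa/8$ for the dimension of SLE holds for all of these deterministic slits to leading order in $\sigma$, with $\kappa$ an averaged quadratic variation of the driving term. We also show that the largest possible dimension is $1+c\sigma^2+o(\sigma^2)$ for small $\sigma$, where $\frac1{56}<c\le\frac7{128}$, and that it tends to 2 as $\sigma$ increases to 4.
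\end{abstract}

\subsection*{Introduction}

The Loewner equation encodes a curve in the upper halfplane by a real function, its driving term. When this function is $\sqrt\kappa$ times a Brownian motion, the curve is Schramm's SLE$_\kappa$, and two theorems describe its basic geometry. S. Rohde and O. Schramm \cite{RS} showed that the curve is simple exactly when $\kappa\le4$, and V. Beffara \cite{B} showed that its dimension is $1+\kappa/8$ for $\kappa\le8$.

The first theorem has a well-known deterministic counterpart, due to D. Marshall and S. Rohde \cite{MR} and, in sharp form, to J. Lind \cite{L}. This paper gives a counterpart of the second. The slope $\frac18$ in Beffara's formula turns out to require neither Gaussian increments nor independence. We compute it directly from the differential equation.

The next section recalls the facts about the Loewner equation that we need, and the one after it states our results. The fourth section expresses the size of a subarc through an energy integral. The fifth compares this energy with the quadratic variation of the driving term, and the sixth proves the dimension formula. The seventh section determines how large the dimension can be when the norm is small. The last two sections construct slits of dimension close to 2.

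\subsection*{The Loewner equation in the halfplane}

Write $\norm{\lambda}=\sup\abs{\lambda(t)-\lambda(s)}/\abs{t-s}^{1/2}$. A driving term given on $[0,1]$ can be extended to $\RR$ without changing this norm, and we will assume that this has been done. The solutions of
$$\frac{\partial}{\partial t}g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z,$$
are conformal maps from subdomains $G_t$ of $\HH$ onto $\HH$. We set $f_t=g_t^{-1}$.

\begin{thm}[\cite{MR,L}]\label{lind}
If $\norm{\lambda}\le\sigma<4$, then $G_t=\HH\setminus\gamma[0,t]$ for a simple curve $\gamma$. Moreover, $\gamma[0,1]$ is the image of $[0,i]$ under a quasiconformal self-map of $\HH$ which fixes $\infty$ and whose dilatation is bounded in terms of $\sigma$.
\end{thm}

In particular $\gamma$ is a quasiarc, so there is $K=K(\sigma)$ with
\begin{equation}\label{turn}
\diam\gamma[t,t']\le K\abs{\gamma(t)-\gamma(t')}.
\end{equation}

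To compute $f_t$ we run time backwards. Set $\xi(s)=\lambda(t-s)$ and let $z_s=x_s+iy_s$ solve
\begin{equation}\label{back}
\dot z_s=\frac{-2}{z_s-\xi(s)}.
\end{equation}
Then $z_t=f_t(z_0)$. With $X_s=\xi(s)-x_s$, the equation reads
\begin{equation}\label{xy}
\dot x=\frac{2X}{X^2+y^2},\qquad \dot y=\frac{2y}{X^2+y^2}.
\end{equation}
We will use the following estimates of S. Rohde, H. Tran and M. Zinsmeister \cite[Lemma 2.1 and Theorem 3.1]{RTZ}; see also \cite[Section 2]{SSV}. If $\norm{\xi}\le\sigma<4$ and $x_0=\xi(0)$, then for some $c_\sigma>0$,
\begin{equation}\label{rtz}
\abs{X_s}\le\sigma\sqrt s,\qquad y_0^2+c_\sigma s\le y_s^2\le y_0^2+4s .
\end{equation}
Since $\gamma(t)=\lim_{y\to0}f_t(\lambda(t)+iy)$, letting $y_0\to0$ gives
\begin{equation}\label{cone}
\abs{\re g_t(\gamma(t+r))-\lambda(t)}\le\sigma\sqrt r,\qquad
\sqrt{c_\sigma r}\le\im g_t(\gamma(t+r))\le2\sqrt r .
\end{equation}

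\subsection*{Some results}

We write $\dim_H$ for Hausdorff dimension and $\dim_M$ for upper Minkowski dimension. For $\sigma<4$ let
$$D(\sigma)=\sup\{\dim_H\gamma[0,1]:\norm{\lambda}\le\sigma\}.$$
Theorem \ref{lind} and the dimension bound for quasicircles \cite{Sm} give $D(\sigma)<2$. L. Schoug, A. Shekhar and F. Viklund \cite{SSV} introduced this function and proved that
$$D(\sigma)\le1+\frac{\pi^2}{64}\sigma^2+O(\sigma^4)$$
by estimating the H\"older exponent of $\gamma$. They also record the conjecture of Rohde and Viklund that the best exponent, away from $t=0$, is $1-\sigma^2/16$. This would replace $\pi^2/64$ by $\frac1{16}$. Such bounds involve only the norm, and they do not tell us the dimension of an individual slit.

What should take the place of $\kappa$ for a deterministic function? Define
$$\varphi(t,h)=\frac{(\lambda(t)-\lambda(t-h))^2}{h},\qquad
V(t,\delta)=\int_\delta^1\varphi(t,h)\,\frac{dh}{h}.$$
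Throughout the paper $L=\log(1/\delta)$. For $\lambda=\sqrt\kappa B$ and fixed $t$, the ergodic theorem gives $V(t,\delta)/L\to\kappa$ almost surely as $\delta\to0$. For a function with $\norm{\lambda}\le\sigma$ and a compact interval $J\subset(0,1)$, we set
$$\kappa_J=\limsup_{\delta\to0}\frac8L\log\int_Je^{V(t,\delta)/8}\,dt .$$
This number lies in $[0,\sigma^2]$. When $\lambda$ is equally rough everywhere, an ordinary average will do. We say that $\lambda$ has \emph{diffusivity} $\kappa$ if there is a constant $A$ such that
\begin{equation}\label{diff}
\Bigl|\frac1{\abs I}\int_I\int_\delta^{\abs I}(\varphi(t,h)-\kappa)\,\frac{dh}{h}\,dt\Bigr|\le A\sigma^2
\end{equation}
for all intervals $I\subset[0,1]$ and all $0<\delta<\abs I$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold whenever $\norm{\lambda}\le\sigma<4$ and $J\subset(0,1)$ is a compact interval.
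\begin{enumerate}
\item[(a)] $\displaystyle\Bigl|\dim_M\gamma(J)-1-\frac{\kappa_J}8\Bigr|\le C\sigma^3$.
\item[(b)] If $\liminf_{\delta\to0}V(t,\delta)/L\ge\kappa\ge0$ for all $t$ in a subset of $J$ of positive measure, then
$$\dim_H\gamma(J)\ge1+\max\Bigl(\frac\kappa8-C\sigma^4,\ \frac{\kappa}{196}\Bigr).$$
\item[(c)] If $\lambda$ has diffusivity $\kappa$, then $\dim_H\gamma(J)$ and $\dim_M\gamma(J)$ both differ from $1+\kappa/8$ by at most $C(1+A)^2\sigma^4$.
\end{enumerate}
\end{thm}

The usual deterministic substitute for Brownian motion is the Weierstrass function, which was studied as a driving term in \cite{LRb} and \cite{ZZ}.

\begin{cor}\label{wei}
Fix $b>1$ and let $\lambda(t)=c\sum_{j\ge0}b^{-j/2}\cos(b^jt)$. Then $\lambda$ has diffusivity $\pi c^2/(2\log b)$. If $0<\norm{\lambda}<4$, every subarc of $\gamma$ has Hausdorff dimension greater than 1. As $c\to0$,
$$\dim_H\gamma[0,1]=1+\frac{\pi c^2}{16\log b}+O(c^4).$$
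\end{cor}

Our other two theorems describe $D$ at the two ends of its domain.

\begin{thm}\label{small}
There is a constant $\kappa_*$, with $\frac17<\kappa_*\le\frac7{16}$, such that for $0<\sigma\le\frac12$,
$$-C\sigma^4\le D(\sigma)-1-\frac{\kappa_*}8\sigma^2\le C\sigma^3\log\frac1\sigma .$$
\end{thm}

The constant $\kappa_*$ is defined by the extremal problem \eqref{Sn} below, which involves only real functions. Since $\frac7{128}<\frac1{16}$, the dimension is smaller than even the conjectured H\"older exponent would indicate.

\begin{thm}\label{large}
For all sufficiently small $\epsilon>0$,
$$D(4-\epsilon)\ge2-C\,\frac{\log\log(1/\epsilon)}{\log(1/\epsilon)}.$$
In particular $D(\sigma)\to2$ as $\sigma\nearrow4$.
\end{thm}

Here the analogy with SLE fails, since simple SLE curves have dimension at most $\frac32$. The theorem should also be compared with the result of Lind and Rohde \cite{LR} that the norm of a spacefilling curve's driving term is bounded away from 4. We do not determine $\kappa_*$ exactly, we do not claim that the rate in Theorem \ref{large} is sharp, and we do not settle the conjecture on the H\"older exponent.

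Theorems \ref{main} and \ref{small} are modeled on the expansions of the dimension of quasicircles in terms of asymptotic variance, due to C. McMullen \cite{Mc} and O. Ivrii \cite{I}. Dyadic martingales and approximation by self-similar examples are standard tools in that subject; see \cite{Ma} and \cite{AIPP}. Reading dimension from moments of the backward flow is G. Lawler's approach to SLE \cite{La}.

Below, $c$ and $C$ denote positive constants, which are absolute unless we indicate otherwise.

\subsection*{The size of a subarc}

From \eqref{xy} we have $\dot x^2+\dot y^2=2\dot y/y$. Differentiating \eqref{back} with respect to $z_0$ shows that $\log(\partial z_s/\partial z_0)$ has time derivative $\dot z^2/2$. Taking real parts and combining the two identities, we find that
\begin{equation}\label{energy}
y_0\Bigl|\frac{\partial z_t}{\partial z_0}\Bigr|
=\frac{y_0^2}{y_t}\exp\Bigl(\int_0^t\dot x^2\,ds\Bigr)
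=y_t\exp\Bigl(-\int_0^t\dot y^2\,ds\Bigr).
\end{equation}
This is a rearrangement of the standard formula for $\abs{f_t'}$, and a related form is used in \cite{FS}. It says that any stretching comes from horizontal motion. For the solution starting at $z_0=\lambda(t)+2i\sqrt\delta$, set
$$E(t,\delta)=\int_0^t\dot x^2\,ds,\qquad \Upsilon(t,\delta)=2\sqrt\delta\,\abs{f_t'(z_0)} .$$
In this section constants may depend on $\sigma$, on $J$ and on the exponents involved. By \eqref{rtz} and \eqref{energy},
\begin{equation}\label{ups}
\Upsilon(t,\delta)\asymp\delta\,e^{E(t,\delta)}\qquad\text{for }t\in J,\ 0<\delta\le1.
\end{equation}

\begin{lem}\label{size}
If $\norm{\lambda}\le\sigma<4$, then $\diam\gamma[t,t+\delta]\asymp\Upsilon(t,\delta)$, with constants depending only on $\sigma$. Also $\Upsilon(t',\delta')\asymp\Upsilon(t,\delta)$ when $t\le t'\le t+\delta$ and $\delta/2\le\delta'\le\delta$.
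\end{lem}

\begin{proof}
Consider the points $g_t(\gamma(t+r))$ for $r=\delta$ and $r=c_\sigma\delta/16$. By \eqref{cone} they lie within bounded hyperbolic distance of $z_0$, and their imaginary parts differ by at least $\frac12\sqrt{c_\sigma\delta}$. The Koebe distortion theorem gives the lower bound for the diameter.

It also shows that $\gamma(t+\delta)$ is within distance $C\Upsilon(t,\delta)$ of $\gamma[0,t]\cup\RR$. By \eqref{turn}, the distance to $\gamma[0,t]$ is at least $K^{-1}\diam\gamma[t,t+\delta]$. By \eqref{cone} at time 0, the distance to $\RR$ is at least $c\diam\gamma[0,t+\delta]$. This gives the upper bound.

Finally, $f_{t'}$ is the composition of $f_t$ with a backward flow of duration at most $\delta$. At heights comparable to $\sqrt\delta$, this flow moves points by $O(\sqrt\delta)$, does not lower them, and has derivative comparable to 1 in modulus. Another application of the distortion theorem proves the last claim.
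\end{proof}

For $p\ge1$ define
$$P(p)=\limsup_{\delta\to0}\frac1L\log\int_Je^{pE(t,\delta)}\,dt.$$

\begin{lem}\label{dim}
If $P(p)<p-1$ then $\dim_M\gamma(J)\le p$, and if $P(p)>p-1$ then $\dim_M\gamma(J)\ge p$. If $\liminf_{\delta\to0}E(t,\delta)/L\ge\eta$ on a subset of $J$ of positive measure, then $\dim_H\gamma(J)\ge1+\eta$.
\end{lem}

\begin{proof}
Divide $J$ into $2^n$ intervals $I$ of equal length $\delta$. By Lemma \ref{size} and \eqref{ups},
\begin{equation}\label{sum}
\sum_I(\diam\gamma(I))^p\asymp\delta^{p-1}\int_Je^{pE(t,\delta)}\,dt,
\end{equation}
and $P(p)$ may be computed along these values of $\delta$.

If $P(p)<p-1$, the sums \eqref{sum} are summable over $n$. So at most $Cr^{-p}$ intervals, of all generations together, have $\diam\gamma(I)>r$. For small $r$, the maximal intervals with $\diam\gamma(I)\le r$ are children of these, and they cover $J$. Thus $\dim_M\gamma(J)\le p$.

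Now suppose $\dim_M\gamma(J)<p'<p$. In a given generation, the arcs $\gamma(I)$ with diameter in $(r,2r]$ have initial points at least $r/K$ apart, by \eqref{turn}. There are therefore at most $Cr^{-p'}$ of them. Summing over dyadic $r$ shows that \eqref{sum} is bounded in $n$, and so $P(p)\le p-1$.

For the last claim we may assume $\eta>0$. Let $0<\eta'<\eta$. There are $\delta_0>0$ and a set $Z\subset J$ of positive measure and diameter less than $\delta_0$ such that $E(t,\delta)\ge\eta'L$ for $t\in Z$ and $\delta\le\delta_0$. Then \eqref{turn}, \eqref{ups} and Lemma \ref{size} give $\abs{\gamma(t)-\gamma(t')}\ge c\abs{t-t'}^{1-\eta'}$ for distinct $t,t'\in Z$. Hence $\eta'<1$ and $\dim_H\gamma(Z)\ge1/(1-\eta')\ge1+\eta'$.
\end{proof}

\subsection*{Averaging over scales and times}

We would like to say that $E$ is approximately $V/8$. An example shows that this cannot be true at every time. If $\xi(s)=\sigma\sqrt s$, then \eqref{back} has a solution with $x_s=\frac\sigma2\sqrt s$. Along it $\dot x^2=\sigma^2/(16s)$, whereas $\varphi(t,s)=\sigma^2$. The correct pointwise statement uses increments which do not end at $t$. Let $\nu$ be the probability measure
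$$d\nu=\frac32\,\frac{\beta-\alpha}{\sqrt{\alpha\beta}}\,d\alpha\,d\beta\qquad\text{on }0<\alpha<\beta<1,$$
and define
$$w(t,s)=\int\varphi(t-\alpha s,(\beta-\alpha)s)\,d\nu,\qquad W(t,\delta)=\int_\delta^1w(t,s)\,\frac{ds}s .$$
Note that $0\le w\le\sigma^2$.

\begin{lem}\label{lin}
If $\norm{\lambda}\le\sigma\le1$ and $0<\delta\le t\le1$, then
$$\abs{E(t,\delta)-\tfrac18W(t,\delta)}\le C\sigma^4L+C\sigma^2\bigl(1+\log\tfrac1t\bigr).$$
\end{lem}

\begin{proof}
By \eqref{xy},
$$y_s^2=4(s+\delta)-4\int_0^s\frac{X^2}{X^2+y^2}\,dr .$$
As long as $y_s^2\ge2(s+\delta)$, the integrand is at most $\sigma^2/(2+\sigma^2)\le\frac13$, and then $y_s^2\ge\frac83(s+\delta)$. By continuity these inequalities hold for all $s$, and
$$\frac1{X^2+y^2}=\frac{1+O(\sigma^2)}{4(s+\delta)}.$$
It follows that $\int_0^\delta\dot x^2\,ds\le C\sigma^2$, and that for $s\ge\delta$,
$$\dot x=\frac{\xi-x}{2s}+R,\qquad \abs R\le\frac{C}{\sqrt s}\Bigl(\sigma^3+\frac{\sigma\delta}s\Bigr).$$

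Let $m(s)$ and $v(s)$ be the mean and variance of $\xi$ on $[0,s]$ with respect to the probability measure $dr/(2\sqrt{rs})$. Then $\abs{\xi-m}\le\sigma\sqrt s$, and differentiation gives
$$\dot m=\frac{\xi-m}{2s},\qquad \frac{d}{ds}(\sqrt s\,v)=\frac{(\xi-m)^2}{2\sqrt s}.$$
Thus $\sqrt s\,(x-m)$ has derivative $\sqrt s\,R$, and at $s=\delta$ its modulus is at most $2\sigma\delta$. Integrating, we get $\abs{x-m}\le C(\sigma^3\sqrt s+\sigma\sqrt\delta)$. Since $\dot x$ and $\dot m$ are both $O(\sigma/\sqrt s)$,
$$\abs{\dot x^2-\dot m^2}\le\frac Cs\Bigl(\sigma^4+\sigma^2\sqrt{\delta/s}\Bigr),\qquad s\ge\delta.$$
So we may replace $E$ by $\int_\delta^t\dot m^2\,ds$. Integration by parts gives
$$\int_\delta^t\dot m^2\,ds=\int_\delta^t\frac{d(\sqrt s\,v)}{2s^{3/2}}=\frac34\int_\delta^t\frac{v}{s^2}\,ds+O(\sigma^2).$$
Finally,
$$v(s)=\iint_{0<\alpha<\beta<1}(\xi(\alpha s)-\xi(\beta s))^2\,\frac{d\alpha\,d\beta}{4\sqrt{\alpha\beta}}=\frac s6\,w(t,s).$$
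The product of $\frac34$ and $\frac16$ is the constant $\frac18$. The range $t<s\le1$ contributes at most $\sigma^2\log(1/t)$ to $W$.
\end{proof}

The difference between $W$ and $V$ disappears when we average over $t$. Call a function $\psi$ on $[0,1]\times(0,1]$ \emph{$B$-regular} if
$$\abs{\psi}\le B\qquad\text{and}\qquad\abs{\psi(t,h)-\psi(t',h)}\le B\sqrt{\abs{t-t'}/h}.$$
Call it \emph{$B$-balanced} if in addition, for all intervals $I\subset[0,1]$ and $0<\delta<\abs I$,
$$\Bigl|\frac1{\abs I}\int_I\int_\delta^{\abs I}\psi(t,h)\,\frac{dh}h\,dt\Bigr|\le B .$$

\begin{lem}\label{bal}
The functions $\varphi$ and $w$ are $C\sigma^2$-regular, and $w-\varphi$ is $C\sigma^2$-balanced.
\end{lem}

\begin{proof}
Factoring a difference of squares shows that $\abs{\varphi(t,h)-\varphi(t',h)}\le4\sigma^2\sqrt{\abs{t-t'}/h}$ for all real $t,t'$. The estimate for $w$ follows, since $(\beta-\alpha)^{-1/2}$ is $\nu$-integrable.

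Now fix $\alpha$ and $\beta$, and consider
$$\int_I\int_\delta^{\abs I}\varphi(t-\alpha s,(\beta-\alpha)s)\,\frac{ds}s\,dt .$$
Removing the shift $\alpha s$ changes the integral in $t$ by at most $\sigma^2s$, and hence the double integral by at most $\sigma^2\abs I$. Then replacing $(\beta-\alpha)s$ by $s$ changes it by at most $\sigma^2\abs I\log\frac1{\beta-\alpha}$. Integrating against $\nu$ completes the proof.
\end{proof}

\begin{lem}\label{mart}
Let $\psi$ be $B$-balanced and set $\Psi(t,\delta)=\int_\delta^1\psi(t,h)\,dh/h$. Then for all real $\theta$,
$$\int_0^1e^{\theta\Psi(t,\delta)}\,dt\le\exp(C\abs\theta B+C\theta^2B^2L).$$
Consequently, for $u>0$ the set where $\abs{\Psi(t,\delta)}>uL$ has measure at most $C(u,B)\,\delta^{cu^2/B^2}$, and $\Psi(t,\delta)/L\to0$ for almost every $t$.
\end{lem}

\begin{proof}
Changing $\delta$ by a factor of at most 2 changes $\Psi$ by at most $B$, so we may take $\delta=2^{-n}$. For $0\le k\le n$, let $M_k(t)$ be the average of $\Psi(\cdot,\delta)$ over the dyadic interval of length $2^{-k}$ containing $t$. Using regularity for $h>2^{-k}$ and balance for $h<2^{-k}$, we get
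$$\abs{M_k(t)-\Psi(t,2^{-k})}\le3B .$$
Hence $M_k$ is a martingale with $\abs{M_0}\le3B$ and with increments bounded by $7B$. The first claim is then the Azuma--Hoeffding inequality. The others follow from Chebyshev's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
We begin with the bound $1+\kappa/196$. For $s\ge\delta$, \eqref{rtz} gives $X^2+y^2\le24s$, and so $\abs X\le12s\abs{\dot x}$. Write $\xi(s)-\xi(0)=X_s+(x_s-x_0)$ and apply Hardy's inequality to the second term. This gives
$$\Bigl(\int_\delta^t\frac{(\xi(s)-\xi(0))^2}{s^2}\,ds\Bigr)^{1/2}\le(12+2)\,E(t,\delta)^{1/2}.$$
Thus $V\le196E+\sigma^2\log(1/t)$, and Lemma \ref{dim} applies.

All the dimensions lie in $[1,2]$, and $\kappa,\kappa_J\le16$. So for the remaining claims we may assume that $\sigma$ is less than a small absolute constant. Set
$$P_0=\limsup_{\delta\to0}\frac1L\log\int_Je^{W(t,\delta)/8}\,dt,$$
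which lies in $[0,\sigma^2/8]$. By Lemma \ref{lin}, $P(p)=P_0+O(\sigma^4)$ uniformly for $1\le p\le1+\sigma^2$. Lemma \ref{dim} then gives
\begin{equation}\label{P0}
\dim_M\gamma(J)=1+P_0+O(\sigma^4).
\end{equation}

By Lemmas \ref{bal} and \ref{mart}, there is an absolute constant $C_1$ such that the set where $\abs{W-V}>C_1\sigma^3L$ has measure $O(\delta^{\sigma^2/8})$ as $\delta\to0$. Since $V,W\le\sigma^2L$, this set contributes a bounded amount to $\int_Je^{W/8}$ and to $\int_Je^{V/8}$. Both integrals are at least $\abs J$. Therefore $\abs{P_0-\kappa_J/8}\le C_1\sigma^3/8$, which proves (a).

The same two lemmas show that $(W-V)/L\to0$ almost everywhere. Under the hypothesis of (b), Lemma \ref{lin} then gives $\liminf E/L\ge\kappa/8-C\sigma^4$ on a set of positive measure. Lemma \ref{dim} completes the proof of (b).

If \eqref{diff} holds, then $\varphi-\kappa$ and $w-\kappa$ are both $C(1+A)\sigma^2$-balanced. By Lemma \ref{mart}, $V/L\to\kappa$ almost everywhere, and $P_0\le\kappa/8+C(1+A)^2\sigma^4$. Now (c) follows from (b) and \eqref{P0}.
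\end{proof}

\begin{proof}[Proof of Corollary \ref{wei}]
By parts (b) and (c) of the theorem, it suffices to check that for $c=1$ the norm is finite and \eqref{diff} holds. Constants here depend on $b$. We have
$$\lambda(t)-\lambda(t-h)=-\sum_ja_j(h)\sin(b^j(t-h/2)),\qquad a_j(h)=2b^{-j/2}\sin(b^jh/2).$$
Since $\abs{a_j}\le\min(b^{j/2}h,2b^{-j/2})$, we get $\sum\abs{a_j}\le C\sqrt h$, so the norm is finite. For $j\le k$, the product of the $j$th and $k$th sines has integral over $I$ equal to $\abs I/2$ if $j=k$ and to 0 otherwise, up to an error $C\min(\abs I,b^{-k})$. These errors contribute to $\int_I\int_\delta^{\abs I}\varphi\,\frac{dh}h\,dt$ at most
$$C\sum_k\min(\abs I,b^{-k})\int_0^{\abs I}\frac{\abs{a_k}}{h^{3/2}}\,dh
\le C\sum_k\min(\abs I,b^{-k})\min\bigl(1,\sqrt{b^k\abs I}\bigr)\le C\abs I .$$
The main term is $\abs I$ times
$$\sum_{j\ge0}\int_{b^j\delta}^{b^j\abs I}\frac{1-\cos u}{u^2}\,du=\frac{\pi}{2}\cdot\frac{\log(\abs I/\delta)}{\log b}+O(1),$$
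because each $u>0$ belongs to $\log(\abs I/\delta)/\log b+O(1+\log^+(1/u))$ of the ranges of integration.
\end{proof}

\subsection*{The largest quadratic variation}

How large can $V$ be on average? Define
\begin{equation}\label{Sn}
S_n=\sup_{\norm{\lambda}\le1}\int_0^1V(t,2^{-n})\,dt,\qquad \kappa_*=\lim_{n\to\infty}\frac{S_n}{n\log2}.
\end{equation}
Rescaling the dyadic intervals of length $2^{-n}$ shows that $S_{n+k}\le S_n+S_k$, so the limit exists. We write $\varphi_g$ and $V_g$ when $\lambda$ is replaced by another function $g$, and $\langle\cdot\rangle$ for the mean of a periodic function.

\begin{lem}\label{per}
Let $\epsilon=2^{-n}$. There is a function $g$ of period 2 such that $\langle V_g(\cdot,\epsilon)\rangle\ge S_n-C$ and
$$\abs{g(t)-g(t-h)}\le\min(h/\sqrt\epsilon,\sqrt h,1).$$
\end{lem}

\begin{proof}
Choose $\lambda$ within 1 of the supremum in \eqref{Sn}, and let $g_0$ be the even function of period 2 which equals $\lambda$ on $[0,1]$. Its norm and its oscillation are at most 1. For $h\le1$,
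$$\langle\varphi_{g_0}(\cdot,h)\rangle\ge\int_h^1\varphi(t,h)\,dt\ge\int_0^1\varphi(t,h)\,dt-h .$$
Let $g(t)$ be the average of $g_0$ over $[t,t+\epsilon]$. Then $\abs{g'}\le1/\sqrt\epsilon$ and $\abs{g-g_0}\le\sqrt\epsilon$. Hence $\abs{\varphi_g-\varphi_{g_0}}\le4\sqrt{\epsilon/h}$, and integrating against $dh/h$ finishes the proof.
\end{proof}

\begin{lem}\label{lac}
For every $\kappa<\kappa_*$ there is $\lambda$ with $\norm{\lambda}\le1$ and $\liminf V(t,\delta)/L\ge\kappa$ almost everywhere. Also $S_n\le\kappa_*n\log2+C\log n$ for $n\ge2$.
\end{lem}

\begin{proof}
Let $n\ge2$ and take $g$ and $\epsilon$ from Lemma \ref{per}. Set $b=n^42^n$ and
$$\Lambda(t)=\sum_{j\ge0}b^{-j/2}g(b^jt).$$
Over an interval of length $h$, the increment of the $j$th term, divided by $\sqrt h$, has modulus at most $\min(\sqrt{b^jh/\epsilon},1,1/\sqrt{b^jh})$. At most one $j$ has $\epsilon/n^2\le b^jh<n^2$, and the other terms contribute at most $3/n$ in total. Thus $\norm{\Lambda}\le1+3/n$, and
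$$\varphi_\Lambda(t,h)\ge\varphi_g(b^jt,b^jh)-6/n\qquad\text{when }\epsilon\le b^jh\le1 .$$
It follows that $V_\Lambda(t,b^{-k})\ge\sum_{j<k}(V_g(b^jt,\epsilon)-6)$. Apply Birkhoff's theorem to the ergodic map $t\mapsto bt\bmod2$. For $\lambda=\Lambda/(1+3/n)$ and almost every $t$, we obtain
$$\liminf_{\delta\to0}\frac{V(t,\delta)}L\ge\kappa_n:=\frac{S_n-C}{(1+3/n)^2(n\log2+4\log n)}.$$
Since $\kappa_n\to\kappa_*$, the first claim follows. Fatou's lemma gives $\kappa_n\le\kappa_*$, which yields the second.
\end{proof}

The bound $\kappa_*\le1$ is trivial. To improve it, we apply the H\"older condition on intervals chosen to fit the function.

\begin{lem}\label{num}
$\frac17<\kappa_*\le\frac7{16}$.
\end{lem}

\begin{proof}
For the lower bound take the Weierstrass function with $b=100$ and $c=1$. With $r=\sqrt{b^jh}$,
$$\abs{a_j(h)}/\sqrt h=2\abs{\sin(r^2/2)}/r\le\min(r,1.21,2/r).$$
The values of $r$ form a geometric sequence of ratio 10. Extend it in both directions, and single out the term in $[\sqrt{1/5},\sqrt{20})$. We find that
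$$\norm{\lambda}\le\max_{1/5\le r^2\le20}\Bigl(\min(r,1.21,2/r)+\frac r9+\frac2{9r}\Bigr)<1.53 .$$
By Corollary \ref{wei}, $\kappa_*\ge\pi/(2\cdot1.53^2\log100)>0.145>\frac17$.

For the upper bound, let $g$ be a real trigonometric polynomial of any period, with $\norm g\le1$ and with coefficients $\hat g(\omega)$. We claim that
\begin{equation}\label{four}
\sum_\omega\frac{\omega^2}{1+\omega^2}\abs{\hat g(\omega)}^2\le\frac7{32}.
\end{equation}
Let $N$ be the periodic solution of $N-N''=g'$. It has mean zero, and the left side of \eqref{four} equals both $\langle Ng'\rangle$ and $\langle N^2+N'^2\rangle$. For $u\ge0$ put
$$a(u)=\frac1{\sqrt{32/7}+16u/5},\qquad \mu(u)=u-a(u)a'(u).$$
The inequality of arithmetic and geometric means gives $\frac{128}5a^4+\frac32\ge4(\frac{16}5)^{1/4}a\ge\frac52\sqrt{32/7}\,a$. Therefore
$$8a\mu=\frac52\bigl(1-\sqrt{32/7}\,a\bigr)+\frac{128}5a^4\ge1 .$$
So the increment of $g$ over an interval $I$ has modulus at most
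$$\sqrt{\abs I}\le\mu(u)\abs I+\frac1{4\mu(u)}\le\mu(u)\abs I+2a(u).$$
We use this for each component $I$ of $\{\abs N>u\}$ in a period, and integrate over $u>0$. For almost every $u$, the number of components is half the number of points where $\abs N=u$. The result is
$$2\langle Ng'\rangle\le\bigl\langle N^2+a(0)^2-a(\abs N)^2+2a(\abs N)\abs{N'}\bigr\rangle\le\langle N^2+N'^2\rangle+a(0)^2 .$$
This proves \eqref{four}. By taking Fej\'er means, it holds for every periodic $g$ of norm at most 1.

Now take $g$ from Lemma \ref{per} and set $\Phi(h)=\langle\varphi_g(\cdot,h)\rangle\le1$. Then $h\Phi(h)=\sum2(1-\cos\omega h)\abs{\hat g(\omega)}^2$. Applying \eqref{four} to $g(rt)/\sqrt r$ gives
$$\int_0^\infty\Phi(h)\,he^{-h/r}\,\frac{dh}{r^2}=2\sum_\omega\frac{r\omega^2}{1+r^2\omega^2}\abs{\hat g(\omega)}^2\le\frac7{16}.$$
Integrate against $dr/r$ over $[\epsilon,1]$. On the left, $\Phi(h)\,dh/h$ receives the weight $\int_h^{h/\epsilon}ue^{-u}\,du\ge1-h-2\epsilon/h$. Hence
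$$S_n-C\le\int_\epsilon^1\Phi(h)\,\frac{dh}h\le\frac7{16}\,n\log2+3,$$
and so $\kappa_*\le\frac7{16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The lower bound follows from Theorem \ref{main}(b), applied to $\sigma$ times the functions in Lemma \ref{lac}.

For the upper bound we may assume that $\sigma$ is small. Let $\norm{\lambda}\le\sigma$ and $n=\lceil1/\sigma\rceil$. Let $Y_k(t)$ be the supremum of
$$\int_{2^{-(k+1)n}}^{2^{-kn}}w(t',s)\,\frac{ds}s$$
over $t'$ in the dyadic interval of length $2^{-(k+1)n}$ containing $t$. Then $0\le Y_k\le\sigma^2n\le1$. By Lemma \ref{bal} and scaling, the average of $Y_k$ over any dyadic interval of length $2^{-kn}$ is at most $\sigma^2(S_n+C)$. The average of $e^{Y_k/8}$ over such an interval is therefore at most
$$1+\tfrac18\sigma^2(S_n+C)+\sigma^4n^2 .$$
The functions $Y_0,\dots,Y_{k-1}$ are constant on these intervals, and $W(t,2^{-kn})\le\sum_{j<k}Y_j(t)$. Averaging one generation at a time and using Lemma \ref{lac}, we get
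$$P_0\le\frac{\frac18\sigma^2(S_n+C)+\sigma^4n^2}{n\log2}\le\frac{\kappa_*}8\sigma^2+C\sigma^3\log\frac1\sigma .$$
Now apply \eqref{P0} to a sequence of intervals $J$ exhausting $(0,1)$. Lemma \ref{num} supplies the bounds on $\kappa_*$.
\end{proof}

\subsection*{When a solution leaves a spiral}

We turn to norms close to 4. The driving term $\sigma\sqrt{1-t}$ generates a spiral \cite{KNK,LMR}, whose turns become tight as $\sigma\nearrow4$. If we continue the curve past the center, it must travel back out through a long narrow channel. Our plan is to place many copies of the whole curve in this channel. For this to produce a large dimension, the channel must occupy a large area. We arrange this by choosing carefully how the curve enters the spiral, or in backward time, how a solution leaves it.

Write
$$\sigma=4k,\qquad q=\sqrt{1-k^2},\qquad M=\sqrt{\log(1/q)},\qquad\zeta=2k+2iq,$$
and assume that $q$ is small. Set $y_*^2=4kq/M$ and $s_*=2-2q^2-\frac14(M^2-1)y_*^2$, so that $\frac32\le s_*\le2$. Let
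$$Y(s)=\sqrt{y_*^2+4(s-s_*)/(1+M^2)}.$$
Define
$$\xi(s)=\begin{cases}
\sigma\sqrt s,&0\le s\le1,\\
\sigma,&1\le s\le s_*,\\
\sigma+2M(Y(s)-y_*),&s_*\le s\le s_*+\frac1{16}.
\end{cases}$$
After this, let $\xi$ decrease linearly to reach 0 at $s=7$, and let it remain 0 until $s=71$.

\begin{lem}\label{spiral}
We have $0\le\xi\le5$ and $\norm{\xi}\le\sigma$. If $F$ is the map $z_0\mapsto z_{71}$ given by \eqref{back}, then there is $\ell_0\ge0$ such that
$$y\abs{F'(iy)}\ge\frac{cq}{M^2}\qquad\text{whenever }\ \ell_0\le\log\frac1y\le\ell_0+q^{-2}.$$
\end{lem}

\begin{proof}
The third piece of $\xi$ has norm at most $4M/\sqrt{1+M^2}$, and this is at most $\sigma$ because $M\le k/q$. In particular $\xi\le5$. If $s\le1$ and $0\le r\le\frac1{16}$, then
$$\xi(s_*+r)-\xi(s)\le\sigma(\sqrt{1-s}+\sqrt r)\le\sigma\sqrt{1-s+r+\tfrac12}\le\sigma\sqrt{s_*+r-s}.$$
So the increasing part of $\xi$ has norm at most $\sigma$. The decreasing part has norm at most $\frac52$. An increment across the maximum is a difference of a rise and a fall, and hence $\norm{\xi}\le\sigma$.

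Write $F=F_2\circ F_1$, where $F_1$ is the flow during $[0,1]$. By scaling, the flow up to time $s\le1$ is $\sqrt s\,F_1(z_0/\sqrt s)$. Differentiating at $s=1$ and setting $z=F_1(z_0)$, we get
\begin{equation}\label{F1}
z_0F_1'(z_0)=z+\frac4{z-\sigma}=\frac{(z-\zeta)(z-\bar\zeta)}{z-\sigma}.
\end{equation}
In particular $z\ne\zeta$. Put $z_0=ie^{-\ell}$. The reciprocal of the right side of \eqref{F1} is $\alpha/(z-\zeta)+\bar\alpha/(z-\bar\zeta)$, where $\alpha=\frac12+\frac{ik}{2q}$. Since $\re(1/\alpha)=2q^2$, integration gives
\begin{equation}\label{first}
\log\abs{z-\zeta}+\re\Bigl(\frac{\bar\alpha}\alpha\log(z-\bar\zeta)\Bigr)=\text{const}-2q^2\ell .
\end{equation}
For $\ell\ge0$ the point $z$ stays in a bounded part of $\HH$, and so $z\to\zeta$ as $\ell\to\infty$. At $\ell=0$ we have $\im z\ge1$, and hence $\abs{z-\zeta}>q$. Let $\ell_0$ be the last value of $\ell$ with $\abs{z-\zeta}=q$. On the disc $\abs{z-\zeta}\le q$, the second term in \eqref{first} varies by at most an absolute constant. So for $\ell_0\le\ell\le\ell_0+q^{-2}$ we have $cq\le\abs{z-\zeta}\le q$, and \eqref{F1} gives
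\begin{equation}\label{part1}
\abs{z_0F_1'(z_0)}\ge cq^2 .
\end{equation}

Next we follow the solution which is at $\zeta$ when $s=1$. Up to time $s_*$ the driving term is constant, so $Xy=4kq$ and $X^2-y^2=4-8q^2-4(s-1)$. Thus $X/y$ decreases from $k/q$, and at time $s_*$ we have $y=y_*$ and $X=My_*$. On $[s_*,s_*+\frac1{16}]$, substitution in \eqref{xy} shows that $y=Y$ and $X=MY$. At the end of this interval, $\frac1{3M}\le y\le1$.

So far $X\ge My$, and therefore
$$\int_1^{s_*+1/16}\dot y^2\,ds\le\frac1{1+M^2}\int_1^{s_*+1/16}\frac{2\dot y}y\,ds\le\frac2{M^2}\log\frac1q=2 .$$
For the remaining time we use only $\dot y^2\le2\dot y/y$ and $y_{71}\le17$. The second formula in \eqref{energy} now gives
$$2q\abs{F_2'(\zeta)}\ge\frac{e^{-2}}{17\,(3M)^2}.$$
By the distortion theorem, $\abs{F_2'}\ge c/(qM^2)$ on the disc $\abs{z-\zeta}\le q$. Together with \eqref{part1}, this proves the lemma.
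\end{proof}

\subsection*{Proof of Theorem \ref{large}}

\begin{proof}
We keep the notation of the last section, with $\sigma=4-\epsilon$. Then $q^2\asymp\epsilon$. By translation and scaling, we may construct the driving term on the time interval $I=[-71,1]$, starting the Loewner equation at time $-71$.

Let $\mathcal J$ be the set of integers $j$ with $\ell_0+\frac12q^{-2}\le\log2^{j/2}\le\ell_0+q^{-2}$. It consists of at least $q^{-2}$ consecutive integers, all of them large. For $j\in\mathcal J$, let $\tau_j$ be the increasing affine map from $I$ onto $[2^{-j},2^{1-j}]$. Its slope is $r_j^2$, where $r_j=\sqrt{2^{-j}/72}$. Define $\lambda$ by
$$\lambda(t)=\xi(-t)\quad\text{for }t\le0,\qquad \lambda\circ\tau_j=r_j\lambda\quad\text{for }j\in\mathcal J,$$
and by $\lambda=0$ on the rest of $I$. Iterating these rules from the zero function gives a uniformly convergent sequence with values in $[0,5]$. Each step places side by side nonnegative functions which vanish at the ends of their intervals. The norm of such a concatenation is the largest norm of a piece. Hence $\norm{\lambda}\le\sigma$.

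Set $H_j(z)=f_{2^{-j}}(r_jz)$ and $Q=\{z:\abs z\le18,\ \im z\ge13\}$. We claim that
\begin{equation}\label{ifs}
H_j(Q)\subset Q\qquad\text{and}\qquad\abs{H_j'}\ge\rho:=\frac{cq}{M^2}\ \text{ on }Q .
\end{equation}
To see this, let $z\in Q$ and run time backwards from $2^{-j}$, starting at $r_jz$. This point has modulus at most 1. Its real part always moves toward the driving term, and so stays in $[-1,5]$. When time reaches $-7$, the square of its imaginary part is at most 33, so its modulus is less than 8. The last 64 units of time apply the map $z\mapsto\sqrt{z^2-256}$, which takes it into $Q$.

For the derivative, note that the flow from time $2^{-j}$ to time 0 lasts for $72r_j^2$ and takes place at height at least $13r_j$. Its derivative is therefore comparable to 1 in modulus, and it ends within bounded hyperbolic distance of $i2^{-j/2}$. The rest of the flow is $F$. So \eqref{ifs} follows from Lemma \ref{spiral} and the distortion theorem.

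For a word $\mathbf j=(j_1,\dots,j_n)$ with letters in $\mathcal J$, let $I_{\mathbf j}=\tau_{j_1}\circ\dots\circ\tau_{j_n}(I)$. Let $t$ be its left endpoint and set $r=r_{j_1}\cdots r_{j_n}$. Then $\abs{I_{\mathbf j}}=72r^2$ and $\lambda(t)=0$, and the scaling property of the Loewner equation gives
$$f_t(rz)=H_{j_1}\circ\dots\circ H_{j_n}(z).$$
By \eqref{ifs}, $r\abs{f_t'(15ir)}\ge\rho^n$. The distortion theorem and Lemma \ref{size} then give
$$\diam\gamma(I_{\mathbf j})\ge c(\sigma)\rho^n .$$

Consider the Cantor set of times coded by infinite words whose letters are all even. The number $N$ of available letters is at least $q^{-2}/3$. If two such words first differ in the $n$th place, then between the two times lies an interval $I_{\mathbf j}$, where $\mathbf j$ has length $n$ and ends in an odd letter. By \eqref{turn}, the corresponding points of $\gamma$ are at least $c(\sigma)\rho^n/K$ apart. Give each word of length $n$ the mass $N^{-n}$. A set of diameter less than $c(\sigma)\rho^n/K$ then carries mass at most $N^{-n}$, and the mass distribution principle yields
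$$\dim_H\gamma(I)\ge\frac{\log N}{\log(1/\rho)}\ge\frac{2\log(1/q)-C}{\log(1/q)+\log\log(1/q)+C}.$$
Since $q^2\asymp\epsilon$, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIPP} K. Astala, O. Ivrii, A. Per\"al\"a and I. Prause, \emph{Asymptotic variance of the Beurling transform}, Geom. Funct. Anal. 25 (2015).

\bibitem{B} V. Beffara, \emph{The dimension of the SLE curves}, Ann. Probab. 36 (2008).

\bibitem{FS} P. Friz and A. Shekhar, \emph{On the existence of SLE trace: finite energy drivers and non-constant $\kappa$}, Probab. Theory Related Fields 169 (2017).

\bibitem{I} O. Ivrii, \emph{Quasicircles of dimension $1+k^2$ do not exist}, preprint (2015).

\bibitem{KNK} W. Kager, B. Nienhuis and L. Kadanoff, \emph{Exact solutions for Loewner evolutions}, J. Stat. Phys. 115 (2004).

\bibitem{La} G. Lawler, \emph{Dimension and natural parametrization for SLE curves}, arXiv:0712.3263.

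\bibitem{L} J. Lind, \emph{A sharp condition for the Loewner equation to generate slits}, Ann. Acad. Sci. Fenn. Math. 30 (2005), 143--158.

\bibitem{LMR} J. Lind, D. Marshall and S. Rohde, \emph{Collisions and spirals of Loewner traces}, Duke Math. J. 154 (2010).

\bibitem{LRb} J. Lind and J. Robins, \emph{Loewner deformations driven by the Weierstrass function}, Involve 10 (2017).

\bibitem{LR} J. Lind and S. Rohde, \emph{Spacefilling curves and phases of the Loewner equation}, Indiana Univ. Math. J. 61 (2012).

\bibitem{Ma} N. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990).

\bibitem{MR} D. Marshall and S. Rohde, \emph{The Loewner differential equation and slit mappings}, J. Amer. Math. Soc. 18 (2005), 763--778.

\bibitem{Mc} C. McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. 173 (2008).

\bibitem{RS} S. Rohde and O. Schramm, \emph{Basic properties of SLE}, Ann. of Math. 161 (2005).

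\bibitem{RTZ} S. Rohde, H. Tran and M. Zinsmeister, \emph{The Loewner equation and Lipschitz graphs}, Rev. Mat. Iberoam. 34 (2018).

\bibitem{SSV} L. Schoug, A. Shekhar and F. Viklund, \emph{Remarks on the regularity of quasislits}, Ann. Fenn. Math. 46 (2021), 355--370.

\bibitem{Sm} S. Smirnov, \emph{Dimension of quasicircles}, Acta Math. 205 (2010).

\bibitem{ZZ} H. Zhang and M. Zinsmeister, \emph{Local analysis of Loewner equation}, arXiv:1804.03410.

\end{thebibliography}

\end{document}
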